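\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]

\theoremstyle{remark}
\newtheorem{remark}{Remark}[thm]

\numberwithin{equation}{section}

\def\CC{{\mathbb C}}
\def\HH{{\mathbb H}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\e{\mathrm{e}}
\def\i{\mathrm{i}}
\def\PSL{\operatorname{PSL}}
\def\Vol{\operatorname{Vol}}
\def\Dom{\operatorname{Dom}}
\def\scrI{{\mathcal I}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}

\begin{document}

\title[A short proof of the trace formula for a point scatterer]{A short proof of the trace formula for a point scatterer on a hyperbolic surface with one cusp}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Uebersch\"ar's trace formula for a delta potential on a finite volume hyperbolic surface with one cusp. The contour of integration never crosses the spectrum, so resonances play no part, and the main estimate is immediate from the spectral theorem. All coupling constants are treated alike, and the test function only has to be analytic in a strip containing the spectral parameter of the ground state. We also correct two constants in the formula.
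\end{abstract}

\maketitle

\section{Introduction}

The trace formula of Selberg \cite{S} equates a sum over the spectrum of a hyperbolic surface with a sum over its closed geodesics. Point scatterers entered this subject through some spurious eigenvalues of the modular surface, which Hejhal \cite{Hj2} traced to a logarithmic singularity and Colin de Verdi\`ere \cite{CdV} explained by self-adjoint extension theory. The counterpart of Selberg's formula for such an operator involves the geodesic loops based at the scatterer. It is due to Uebersch\"ar, for compact surfaces \cite{U1} and for surfaces with one cusp \cite{U2}. Rudnick and Uebersch\"ar \cite{RU} carried the same method over to flat tori.

These proofs count the zeros and poles of a spectral function $S_\alpha$ in a box which straddles the spectrum. When there is a cusp the box also contains resonances, and the hard step is to discard its vertical sides. In \cite{U2} this takes a product formula for the scattering coefficient, growth bounds for Eisenstein series, a special sequence of heights and an auxiliary test function. A countable set of coupling constants is left to a continuity argument.

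We avoid all of this by staying in one quadrant. There $S_\alpha$ has positive imaginary part, and the constant eigenfunction alone gives a sufficient lower bound for $|S_\alpha|$ (Lemma \ref{bound}). Hence $\log S_\alpha$ can be integrated right up to the spectrum. Only $\arg S_\alpha$ survives in the limit. Its jumps are the eigenvalues and its derivative is the scattering term.

The ingredients are classical. The boundary value of $\frac1\pi\arg S_\alpha$ is Krein's spectral shift function \cite{Kr}; see \cite{BMN} for general self-adjoint extensions and \cite{AHK} for point scatterers on compact manifolds. Krein's work is mentioned in \cite{U1}, and \cite{U2} uses the boundedness of $\arg S_\alpha$ as an auxiliary estimate. Proposition \ref{mult} is the eigenvalue criterion of Aronszajn and Donoghue \cite{Ar,Do}, Proposition \ref{weyl} adapts the Maass--Selberg relation, and the expansion into orbits is that of \cite{U1}. What we add is the observation that the quadrant argument gives the whole formula directly. We use neither Krein's theorem nor any result of \cite{U1,U2}. Apart from the definition of the operator, the only inputs are the standard facts about the unperturbed Laplacian listed in section \ref{facts}.

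\section{Background and Results}

\subsection{The Laplacian on a hyperbolic surface}\label{facts}
Let $\Gamma\subset\PSL(2,\RR)$ be discrete, and suppose that $X=\Gamma\backslash\HH$ has finite volume and one cusp, placed at $\infty$ with width one. Let $A=-\Delta$ be the self-adjoint Laplacian on $L^2(X)$. Functions in $\Dom(A)$ are continuous. Throughout, the variables $s,\rho,\lambda$ are related by
$$s=\tfrac12+\i\rho,\qquad \lambda=s(1-s)=\tfrac14+\rho^2,$$
and $t$ is the root of $t(1-t)=\i$ with $\Re t>\frac12$. In fact $\Re t>1$. We write $\psi$ for $\frac1{2\pi}$ times the logarithmic derivative of Euler's Gamma function. Fix $z_0$, let $\scrI\subset\Gamma$ be its stabiliser, and put $m=|\scrI|$ and $l_\gamma=d(z_0,\gamma z_0)$.

We need four facts, for which see \cite[Chapters 1, 5--7 and 11]{Iw}, \cite{Hj1} and \cite{Mf}. Our Green function has the opposite sign to that of \cite{Iw}.

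\smallskip
(a) The Green function of $\Delta+\lambda$ on $\HH$, at distance $d=d(z,w)$, is
\begin{equation}\label{free}
G_s(z,w)=-\frac1{2\sqrt2\,\pi}\int_d^\infty\frac{\e^{-\i\rho\tau}\,d\tau}{\sqrt{\cosh\tau-\cosh d}},\qquad \Re s>\tfrac12.
\end{equation}
As $d\to0$ we have $G_s=\frac1{2\pi}\log d+b_0+\psi(s)+O(d)$, with an absolute real constant $b_0$, and $\partial_dG_s=\frac1{2\pi d}+O(1)$. For $\Re s>1$ the series $G_s^\Gamma(z,w)=\sum_{\gamma\in\Gamma}G_s(z,\gamma w)$ converges absolutely when $z\notin\Gamma w$, and so does $\sum_{\gamma\notin\scrI}G_s(z_0,\gamma z_0)$.

(b) The Eisenstein series $E(z,s)$ is meromorphic in $s$, has constant term $y^s+\varphi(s)y^{1-s}$, and satisfies $E(z,s)=\varphi(s)E(z,1-s)$. In $\Re s\geq\frac12$ its poles lie in $(\frac12,1]$, and $|\varphi|=1$ on $\Re s=\frac12$. The difference $G^\Gamma_s-G^\Gamma_t$ is meromorphic in $s\in\CC$, also on the diagonal, and
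\begin{equation}\label{Gfe}
G^\Gamma_s(z,w)-G^\Gamma_{1-s}(z,w)=\frac{E(z,s)E(w,1-s)}{1-2s}.
\end{equation}

(c) If $\Re s>\frac12$ and $\lambda$ is not in the spectrum of $A$, then $G^\Gamma_s$ is the symmetric kernel of $(\lambda-A)^{-1}$. The function $G^\Gamma_s(\cdot,z_0)$ lies in $L^2(X)$, differs from $mG_s(\cdot,z_0)$ by a smooth function near $z_0$, and for large $y$ has constant term $E(z_0,s)y^{1-s}/(1-2s)$. The non-constant parts of $E(\cdot,s)$ and $G^\Gamma_s(\cdot,z_0)$ decay exponentially in the cusp, together with their derivatives.

(d) If $N(T)$ counts the eigenvalues of $A$ up to $\frac14+T^2$, then the Weyl--Selberg law gives, for $T\geq1$,
\begin{equation}\label{WS}
N(T)-\frac1{2\pi}\int_0^T\frac{\varphi'}{\varphi}(\tfrac12+\i r)\,dr\ll T^2.
\end{equation}

\subsection{Definition of the point scatterer}
Let $\alpha$ be a non-zero real number or $\infty$, and put $\chi=G^\Gamma_t(\cdot,z_0)$. The point scatterer $A_\alpha$ is the self-adjoint extension of $-\Delta|_{C_0^\infty(X\setminus\{z_0\})}$ whose domain consists of the functions $u=f+c\chi$, with $f\in\Dom(A)$ and $c\in\CC$, such that
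\begin{equation}\label{bc}
\lim_{z\to z_0}(u-c\Re\chi)(z)=-c/\alpha.
\end{equation}
It acts by $A_\alpha u=Af+\i c\chi$. This is the operator of \cite[section 2.2]{U2}, with the domain written as a boundary condition.

\subsection{The spectrum}
The quadrant $Q=\{\Re\rho>0,\ \Im\rho<0\}$ corresponds to the half-plane $\Im\lambda<0$. As $\lambda$ increases through $\RR$, the point $\rho\in\partial Q$ runs from $-\i\infty$ to $0$ and then to $+\infty$. We list all eigenvalues of $A$ and of $A_\alpha$, with multiplicity, as $\frac14+\rho_j^2$ and $\frac14+(\rho_j^\alpha)^2$, where $\rho_j,\rho_j^\alpha\in\partial Q$. Eigenvalues common to both lists cancel in the trace formula, and may be omitted as in \cite{U2}. By Lemma \ref{ground} below, $A_\alpha$ has exactly one negative eigenvalue. We call it $\frac14-\sigma_0^2$, with $\sigma_0>\frac12$.

The \emph{spectral function} and the \emph{perturbed scattering coefficient} are the meromorphic functions
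\begin{equation}\label{Sdef}
S_\alpha(s)=\frac1\alpha+\lim_{z\to z_0}\{G^\Gamma_s(z,z_0)-\Re\chi(z)\},\qquad
\varphi_\alpha(s)=\varphi(s)\frac{S_\alpha(1-s)}{S_\alpha(s)}.
\end{equation}
The second name is justified in Lemma \ref{eis}. We set
$$\Theta(r)=\frac{\varphi_\alpha'}{\varphi_\alpha}(\tfrac12+\i r)-\frac{\varphi'}{\varphi}(\tfrac12+\i r),\qquad
\delta_\alpha=\begin{cases}
1&\text{if $\frac12$ is a simple pole of $S_\alpha$,}\\
-1&\text{if $\frac12$ is a simple zero of $S_\alpha$,}\\
0&\text{otherwise.}
\end{cases}$$

\subsection{Results}
\begin{defn}
For $\sigma>\frac12$ and $\delta>0$, let $H_{\sigma,\delta}$ consist of the even functions $h$ which are analytic in $|\Im\rho|\leq\sigma$ and satisfy $h(\rho)\ll(1+|\Re\rho|)^{-2-\delta}$ there.
\end{defn}

Define the renormalised coupling constant $\beta$ by
$$\beta^{-1}=\alpha^{-1}-c_0,\qquad c_0=m\Re\psi(t)+\Re\sum_{\gamma\in\Gamma\setminus\scrI}G_t(z_0,\gamma z_0).$$
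The increasing function $v\mapsto\beta^{-1}+m\psi(\frac12+v)$ has a single zero $v_\beta$ in $(-\frac12,\infty)$, and $v_\beta<\sigma_0$ by Lemma \ref{ground}. Given $\sigma>\sigma_0$, choose any $\nu\in[0,\sigma)$ with $\nu>v_\beta$, and put
\begin{equation}\label{transform}
g_{\beta,k}(\tau)=\frac{(-1)^k}{2\pi\i k}\int_{\Im\rho=-\nu}\frac{h'(\rho)\e^{-\i\rho\tau}\,d\rho}{(1+m\beta\psi(\frac12+\i\rho))^k}.
\end{equation}
Horizontal lines are oriented from left to right. Below, $\beta$ enters only through $\beta/(1+m\beta\psi)$, which is read as $1/(m\psi)$ if $\beta^{-1}=0$.

\begin{thm}\label{main}
Let $\sigma>\sigma_0$, $\delta>0$ and $h\in H_{\sigma,\delta}$. Then
\begin{equation}\label{trace}
\begin{split}
&\sum_jh(\rho_j^\alpha)-\sum_jh(\rho_j)\\
&=\frac1{2\pi}\int_{\Im\rho=-\nu}h(\rho)\frac{m\beta\psi'(\frac12+\i\rho)}{1+m\beta\psi(\frac12+\i\rho)}\,d\rho
+\tfrac12\delta_\alpha h(0)+\frac1{4\pi}\int_{-\infty}^\infty h(r)\Theta(r)\,dr\\
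&\quad+\sum_{k=1}^\infty\Big(\frac{-\beta}{2\sqrt2\,\pi}\Big)^k\sum_{\gamma_1,\dots,\gamma_k\in\Gamma\setminus\scrI}
\int_{l_{\gamma_1}}^\infty\!\!\cdots\!\int_{l_{\gamma_k}}^\infty
\frac{g_{\beta,k}(\tau_1+\dots+\tau_k)\prod_{n=1}^kd\tau_n}{\prod_{n=1}^k\sqrt{\cosh\tau_n-\cosh l_{\gamma_n}}},
\end{split}
\end{equation}
and all sums and integrals converge absolutely. Moreover
$$\delta_\alpha=\tfrac12\{\varphi(\tfrac12)-\varphi_\alpha(\tfrac12)\}.$$
\end{thm}

\begin{remark}
In \cite[Theorem 2]{U2} the hypothesis is $(\frac12+\sigma)^{1/2}\log(\frac12+\sigma)>C$ for an unspecified constant $C(\Gamma,\alpha,z_0)$. Theorem \ref{main} shows that $C$ may be taken to be the value of the left side at $\sigma_0$. No smaller value is possible, since the strip must contain the point $-\i\sigma_0$.
\end{remark}

\begin{remark}
Formula \eqref{trace} corrects the one printed in \cite{U2} in two places. First, the constant $-1/(2\sqrt2\,\pi)$ of \eqref{free} occurs once for each orbit, and it is missing there.

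Second, in place of $\delta_\alpha$ that paper has $0$ or $1$ according as $\frac14$ is or is not an eigenvalue of $A$. This is correct when $S_\alpha$ has a double or a simple pole at $\frac12$ respectively, as is asserted there, but it fails in general. For $\Gamma=\PSL(2,\ZZ)$ the printed value is $1$, whereas $\varphi(\frac12)=-1$ gives $\delta_\alpha\leq0$. The two discrepancies do not compensate each other. Indeed, let $h(0)\neq0$, with $h$ the Fourier transform of an even smooth function supported in $|\tau|<l_0=\min_{\gamma\notin\scrI}l_\gamma$. Letting $\nu\to\infty$ in \eqref{transform} shows that $g_{\beta,k}(\tau)=0$ for $\tau\geq l_0$, so the orbit sum vanishes however it is normalised.
\end{remark}

\section{The spectral function}

Let $\mu$ be the spectral measure of $A$ in the vector $\chi$. It is a finite positive measure on $[0,\infty)$. Put
$$M(\lambda)=\frac1\alpha+\int\frac{1+\lambda x}{\lambda-x}\,d\mu(x).$$
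The following lemma supplies the estimate on which the proof rests.

\begin{lem}\label{bound}
We have $S_\alpha(s)=M(\lambda)$ for $\Re s>\frac12$. If $\Im\lambda<0$, then $\Im M(\lambda)>0$ and
\begin{equation}\label{twosided}
\frac{|\Im\lambda|}{1+|\lambda|^2}\ll|M(\lambda)|\ll\frac{1+|\lambda|^2}{|\Im\lambda|}.
\end{equation}
\end{lem}

\begin{proof}
Since $\bar\chi=G^\Gamma_{\bar t}(z_0,\cdot)$, fact (c) gives
\begin{equation}\label{eval}
f(z_0)=-\langle(A+\i)f,\chi\rangle,\qquad f\in\Dom(A).
\end{equation}
By the resolvent identity, $G^\Gamma_s(\cdot,z_0)$ equals $\chi_\lambda:=\frac{A-\i}{A-\lambda}\chi$. In particular $\Re\chi=\frac12(\chi+\chi_{-\i})=\frac{A}{A+\i}\chi$. Hence, by \eqref{eval},
\begin{equation}\label{chi}
\chi_\lambda-\Re\chi=\frac{1+\lambda A}{(A-\lambda)(A+\i)}\chi,\qquad(\chi_\lambda-\Re\chi)(z_0)=M(\lambda)-\frac1\alpha,
\end{equation}
which is the first claim. Next,
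\begin{equation}\label{kernel}
\frac{1+\lambda x}{\lambda-x}=\frac{1+\lambda^2}{\lambda-x}-\lambda=\frac{1+x^2}{\lambda-x}+x.
\end{equation}
The middle expression gives the upper bound. The last one gives
\begin{equation}\label{ImM}
\Im M(\lambda)=|\Im\lambda|\int\frac{1+x^2}{|\lambda-x|^2}\,d\mu(x)\geq\mu(\{0\})\frac{|\Im\lambda|}{|\lambda|^2},
\end{equation}
and $\mu(\{0\})=1/\Vol(X)$ by \eqref{eval} with $f=1$.
\end{proof}

Let $\lambda$ be real, with $\rho\in\partial Q$. Since $S_\alpha$ is meromorphic, there are an exponent $\kappa=\kappa(\lambda)$ and a constant $a\neq0$ such that
\begin{equation}\label{kappa}
M(\lambda+w)\sim a\,w^{\kappa}\qquad\text{as }w\to0,\ \Im w<0.
\end{equation}
Here $\kappa$ is the order of $S_\alpha$ at $s$ if $\lambda\neq\frac14$, and half of that order if $\lambda=\frac14$. By \eqref{twosided}, $|\kappa|\leq1$. Write $n(\lambda)$ and $n_\alpha(\lambda)$ for the multiplicities of $\lambda$ as an eigenvalue of $A$ and of $A_\alpha$.

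\begin{prop}\label{mult}
We have $\kappa(\lambda)=n_\alpha(\lambda)-n(\lambda)$ for $\lambda\neq\frac14$, and $\kappa(\frac14)=n_\alpha(\frac14)-n(\frac14)-\frac12\delta_\alpha$.
\end{prop}

\begin{proof}
We must show that $n_\alpha-n$ equals $\kappa$ if $\kappa=\pm1$, and vanishes otherwise. For $u=f+c\chi$ the equation $A_\alpha u=\lambda u$ reads
\begin{equation}\label{eig}
(A-\lambda)f=c(\lambda-\i)\chi.
\end{equation}
By \eqref{kernel} and dominated convergence, $-\i\epsilon M(\lambda-\i\epsilon)\to(1+\lambda^2)\mu(\{\lambda\})$ as $\epsilon\downarrow0$. So $\kappa=-1$ exactly when $\mu(\{\lambda\})>0$. By \eqref{eval}, this means that some element of $\ker(A-\lambda)$ does not vanish at $z_0$.

Suppose that $\kappa=-1$. Projecting \eqref{eig} onto $\ker(A-\lambda)$ gives $c=0$, and then \eqref{bc} says $f(z_0)=0$. Thus $n_\alpha=n-1$.

Suppose that $\kappa>-1$. The eigenfunctions with $c=0$ now fill $\ker(A-\lambda)$. Equation \eqref{eig} is solvable with $c=1$ exactly when
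$$J=\int\frac{1+x^2}{(x-\lambda)^2}\,d\mu(x)<\infty.$$
In that case $u=\chi_\lambda$ modulo $\ker(A-\lambda)$, the integral $M(\lambda)$ converges, and \eqref{chi} turns \eqref{bc} into $M(\lambda)=0$. So $n_\alpha=n+1$ if $J<\infty$ and $M(\lambda)=0$, and $n_\alpha=n$ otherwise. By \eqref{ImM} and \eqref{kernel},
$$\epsilon^{-1}\Im M(\lambda-\i\epsilon)\uparrow J,\qquad\text{and}\qquad|M(\lambda-\i\epsilon)-M(\lambda)|\leq\epsilon J\quad\text{if }J<\infty.$$
The two conditions therefore hold together exactly when $M(\lambda-\i\epsilon)=O(\epsilon)$, that is, when $\kappa=1$.
\end{proof}

We turn to the geometric form of $S_\alpha$. By (a), for $\Im\rho<-\frac12$ we have $S_\alpha(\frac12+\i\rho)=F(\rho)-P(\rho)$, where
\begin{equation}\label{FP}
F(\rho)=\frac1\beta+m\psi(\tfrac12+\i\rho),\qquad
P(\rho)=\frac1{2\sqrt2\,\pi}\sum_{\gamma\notin\scrI}\int_{l_\gamma}^\infty\frac{\e^{-\i\rho\tau}\,d\tau}{\sqrt{\cosh\tau-\cosh l_\gamma}}.
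\end{equation}
The series $2\pi\psi(s)=\mathrm{const}+\sum_{n\geq0}(\frac1{n+1}-\frac1{n+s})$ shows that
\begin{equation}\label{ReF}
\Re F(r-\i v)\geq F(-\i v),\qquad r\in\RR,\ v\geq0,
\end{equation}
and that $\psi'$ is bounded in $\Re s\geq\frac12$.

\begin{lem}\label{ground}
The operator $A_\alpha$ has exactly one negative eigenvalue $\frac14-\sigma_0^2$, and $v_\beta<\sigma_0$. If $v>\sigma_0$, then on the line $\Im\rho=-v$
\begin{equation}\label{dominate}
|P(\rho)|\leq P(-\i v)<F(-\i v)\leq\Re F(\rho).
\end{equation}
\end{lem}

\begin{proof}
For $v>\frac12$, the function $F(-\i v)$ increases to $+\infty$, while $P(-\i v)$ is positive and decreasing. Their difference has a pole at $v=\frac12$, because $\mu(\{0\})>0$. So it increases from $-\infty$ to $+\infty$ and has a single zero $\sigma_0$. Proposition \ref{mult} identifies $\frac14-\sigma_0^2$ as the only negative eigenvalue. Finally $F(-\i\sigma_0)=P(-\i\sigma_0)>0$ gives $v_\beta<\sigma_0$, and \eqref{dominate} follows from \eqref{FP} and \eqref{ReF}.
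\end{proof}

Lemma \ref{bound} gives $S_\alpha(\bar s)=\overline{S_\alpha(s)}$. Thus $|\varphi_\alpha|=1$ on $\Re s=\frac12$, so $\varphi_\alpha$ has no zeros or poles there, and $\Theta$ is smooth, real and even on $\RR$. On $\overline Q$, away from the zeros and poles of $S_\alpha$, we define the continuous function
$$\xi(\rho)=\frac1\pi\arg S_\alpha(\tfrac12+\i\rho)\in[0,1].$$

\begin{cor}\label{shift}
Along $\partial Q$ the function $\xi$ is piecewise smooth, and its jump at $\rho$ is $\kappa(\frac14+\rho^2)$. It vanishes below $-\i\sigma_0$. Between jumps it is constant on the imaginary axis, and $\xi'(r)=-\frac1{2\pi}\Theta(r)$ for $r>0$.
\end{cor}

\begin{proof}
As $w$ passes below $0$ from left to right, $\arg w$ increases by $\pi$. So \eqref{kappa} gives the jump. For imaginary $\rho$ the value of $S_\alpha$ is real, and it is positive below $-\i\sigma_0$. For $r>0$, differentiate $(\varphi_\alpha/\varphi)(\frac12+\i r)=\e^{-2\pi\i\xi(r)}$.
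\end{proof}

\section{Perturbed Eisenstein series}

In this section we interpret $\varphi_\alpha$ and $\delta_\alpha$, and show that the spectral terms of \eqref{trace} converge separately.

\begin{lem}\label{eis}
For $\rho\in Q$, the function
$$E^\alpha(z,s)=E(z,s)+c\,G^\Gamma_s(z,z_0),\qquad c=-E(z_0,s)/S_\alpha(s),$$
is annihilated by $\Delta+\lambda$ away from $z_0$, satisfies \eqref{bc}, and for large $y$ has constant term $y^s+\varphi_\alpha(s)y^{1-s}$. Also $\delta_\alpha=\frac12\{\varphi(\frac12)-\varphi_\alpha(\frac12)\}$.
\end{lem}

\begin{proof}
The limit in \eqref{bc} is $E(z_0,s)+c(S_\alpha(s)-1/\alpha)=-c/\alpha$. By \eqref{Gfe},
\begin{equation}\label{Sfe}
S_\alpha(s)-S_\alpha(1-s)=\frac{E(z_0,s)E(z_0,1-s)}{1-2s}.
\end{equation}
So the coefficient of $y^{1-s}$ is
$$\varphi(s)-\frac{E(z_0,s)^2}{(1-2s)S_\alpha(s)}=\varphi(s)\Big(1-\frac{S_\alpha(s)-S_\alpha(1-s)}{S_\alpha(s)}\Big)=\varphi_\alpha(s).$$

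Let $k$ be the order of $S_\alpha$ at $\frac12$. Then $|k|\leq2$ and $\varphi_\alpha(\frac12)=(-1)^k\varphi(\frac12)$, which settles the last claim for even $k$. If $k=\pm1$, then by \eqref{Sfe} the order of $E(z_0,\cdot)$ at $\frac12$ is $(k+1)/2$. Since $\varphi(s)=E(z_0,s)/E(z_0,1-s)$, we get $\varphi(\frac12)=-k=\delta_\alpha$ and $\varphi_\alpha(\frac12)=-\delta_\alpha$.
\end{proof}

Let $N_\alpha(T)$ count the eigenvalues of $A_\alpha$ up to $\frac14+T^2$.

\begin{prop}\label{weyl}
For $T\geq1$ we have $N(T)+N_\alpha(T)+\int_0^T|\Theta(r)|\,dr\ll T^2$.
\end{prop}

\begin{proof}
Let $(u,\phi)$ be either $(E,\varphi)$ or $(E^\alpha,\varphi_\alpha)$. We first show that $\phi'/\phi$ is bounded above on $\Re s=\frac12$. Take $s=\frac12+\eta+\i r$ with $\eta>0$ and $r\geq1$, and let $u_0=y^s+\phi(s)y^{1-s}$. Fix a height $Y$ far up the cusp and above $z_0$. Apply Green's formula to $u$ below $y=Y$, with a small disc about $z_0$ removed, and to $u-u_0$ above $y=Y$.

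By \eqref{bc}, at distance $d$ from $z_0$ we have $E^\alpha=c(\frac m{2\pi}\log d+b)+O(d)$ with $b$ real, and $\partial_dE^\alpha=\frac{cm}{2\pi d}+O(1)$. So in both cases $\Im(\bar u\,\partial_du)=O(|\log d|)$, and the small circle contributes nothing to the imaginary part in the limit. On $y=Y$ the non-constant parts cancel. Taking imaginary parts, we obtain
\begin{align*}
0&\leq2r\eta\Big(\int_{y<Y}|u|^2+\int_{y>Y}|u-u_0|^2\Big)=\Im(\bar u_0u_0')(Y)\\
&=r\big(Y^{2\eta}-|\phi(s)|^2Y^{-2\eta}\big)+2\eta\Im\big(\overline{\phi(s)}\,Y^{2\i r}\big).
\end{align*}
Divide by $2r\eta$ and let $\eta\downarrow0$. This gives $\frac{\phi'}{\phi}(\frac12+\i r)\leq2\log Y+1$ for $r\geq1$, and for $|r|\leq1$ continuity suffices.

Now add up the increments of $\xi$ along $\partial Q$. By Proposition \ref{mult} and Corollary \ref{shift},
$$N_\alpha(T)-N(T)-\frac1{2\pi}\int_0^T\Theta(r)\,dr=\xi(T+0)+\tfrac12\delta_\alpha=O(1).$$
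So \eqref{WS} holds for $(N_\alpha,\varphi_\alpha)$ as well as for $(N,\varphi)$. In both cases the counting function is non-negative and $-\phi'/\phi$ is bounded below. Hence the counting function and $\int_0^T|\phi'/\phi|$ are each $O(T^2)$.
\end{proof}

\section{The trace formula}

Fix $v$ with $\max(\sigma_0,\nu)<v<\sigma$. Cauchy's estimate gives $h'(\rho)\ll(1+|\Re\rho|)^{-2-\delta}$ for $|\Im\rho|\leq v$. On the line $\Im\rho=-v$ we have $\Re S_\alpha\geq S_\alpha(\frac12+v)>0$ by \eqref{dominate}, and $S_\alpha\ll\log(2+|\rho|)$ by Stirling's formula. Let $L(\rho)$ be the principal logarithm of $S_\alpha(\frac12+\i\rho)$ on this line and in $Q$. We evaluate the absolutely convergent integral
$$I=-\frac1{2\pi\i}\int_{\Im\rho=-v}h'(\rho)L(\rho)\,d\rho$$
in two ways.

\begin{prop}\label{spectral}
With absolute convergence throughout,
$$I=\sum_jh(\rho_j^\alpha)-\sum_jh(\rho_j)-\tfrac12\delta_\alpha h(0)-\frac1{4\pi}\int_{-\infty}^\infty h(r)\Theta(r)\,dr.$$
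\end{prop}

\begin{proof}
Absolute convergence follows from Proposition \ref{weyl}. By linearity we may assume that $h(\bar\rho)=\overline{h(\rho)}$, so that $h$ is real on both axes. Since $h'(-\bar\rho)=-\overline{h'(\rho)}$ and $L(-\bar\rho)=\overline{L(\rho)}$,
$$I=-\frac1\pi\Im\int_{-\i v}^{-\i v+\infty}L\,dh.$$
Apply Cauchy's theorem to the rectangle with corners $-\i v$, $T-\i v$, $T$, $0$. The function $L$ is holomorphic inside. It extends continuously to the boundary except at finitely many zeros and poles of $S_\alpha$. There its singularities are logarithmic, so small arcs around them contribute nothing in the limit.

On the right side $\rho=T-\i\eta$ we have $|\Im\lambda|=2T\eta$. By Lemma \ref{bound}, $|L|\ll\log T+|\log\eta|$ there for $T\geq2$, so this side contributes
$$\ll T^{-2-\delta}\int_0^v(\log T+|\log\eta|)\,d\eta\longrightarrow0\qquad(T\to\infty).$$
We may therefore move the path to $\mathcal C=[-\i v,0]\cup[0,\infty)\subset\partial Q$. On $\mathcal C$ the form $dh$ is real and $\Im L=\pi\xi$. As $\xi$ is bounded and $\xi(-\i v)=0$, integration by parts and Corollary \ref{shift} give
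$$I=-\int_{\mathcal C}\xi\,dh=\sum_{\rho\in\mathcal C}\kappa(\tfrac14+\rho^2)h(\rho)-\frac1{2\pi}\int_0^\infty h(r)\Theta(r)\,dr.$$
All the points $\rho_j$ and $\rho_j^\alpha$ lie on $\mathcal C$, because $v>\sigma_0$. Now use Proposition \ref{mult} and the evenness of $h\Theta$.
\end{proof}

\begin{prop}\label{geometric}
The integral $I$ is the sum of the first and the last term on the right of \eqref{trace}, and both converge absolutely.
\end{prop}

\begin{proof}
Put $q=P(-\i v)/F(-\i v)$. By \eqref{dominate}, on the line $\Im\rho=-v$ we have $\Re F>0$ and $|P/F|\leq q<1$. Hence $L=\log F-\sum_{k\geq1}\frac1k(P/F)^k$. Integrating the first term by parts,
$$I=\frac1{2\pi\i}\int_{\Im\rho=-v}h\,\frac{F'}{F}\,d\rho+\sum_{k=1}^\infty\frac1{2\pi\i k}\int_{\Im\rho=-v}h'\,\frac{P^k}{F^k}\,d\rho.$$
Insert the expression \eqref{FP} for each of the $k$ factors $P$. With absolute values taken everywhere inside, the $k$-th term is at most $\frac{q^k}{2\pi k}\int|h'|\,|d\rho|$. So we may integrate over $\rho$ first.

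By \eqref{ReF}, $\Re F\geq F(-\i\nu)>0$ in the strip $-v\leq\Im\rho\leq-\nu$. Thus $1/F$ and $F'/F$ are bounded and holomorphic there, and each $\rho$-integral can be moved to $\Im\rho=-\nu$. Since $F'=\i m\psi'(\frac12+\i\rho)$, the first integral becomes the first term of \eqref{trace}. The inner integrals in the series become
$$\frac1{2\pi\i k}\int_{\Im\rho=-\nu}\frac{h'(\rho)\e^{-\i\rho(\tau_1+\dots+\tau_k)}}{F(\rho)^k}\,d\rho=(-\beta)^kg_{\beta,k}(\tau_1+\dots+\tau_k),$$
which gives the last term.
\end{proof}

Propositions \ref{spectral} and \ref{geometric} together give \eqref{trace}, and the formula for $\delta_\alpha$ is in Lemma \ref{eis}. Theorem \ref{main} is proved.

\end{document}
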